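\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\rn{\mathbb{R}^N}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\io{\int_{\Omega}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\ol{\overline}
\def\ul{\underline}
\def\sd{\mathsf{d}}
\def\id{\mathrm{id}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}

\title{Bounded solutions and segregation for non-variational competitive systems with many species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We address a question of Clapp and Szulkin: does a superlinear competitive system have solutions which stay bounded as the competition rates tend to infinity? Under a balance condition on the interactions, the answer is yes for an open and dense set of domains, in every dimension and for any number of species. Without balance it can be no in every domain. The proof shows that all balanced power interactions lead to the same limit problem as the Lotka-Volterra one, and that optimal partitions of a generic domain are isolated solutions to this problem.
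\end{abstract}

\section{Introduction and statement of results}

This paper is concerned with the elliptic system
\begin{equation} \label{system}
\begin{cases}
-\Delta u_i = \mu_i u_i^p - \sum\limits_{j\neq i}\kappa_{ij}u_i^{\alpha_{ij}}u_j^{\beta_{ij}} \quad\text{in }\Omega, \\
u_i\in H^1_0(\Omega),\quad u_i\ge 0,\quad u_i\not\equiv 0, \qquad i=1,\ldots,\ell,
\end{cases}
\end{equation}
for large $\kappa_{ij}$. Here $\Omega\subset\rn$ is a smooth bounded domain, $N,\ell\ge2$, $p>1$, $(N-2)p<N+2$, and all $\mu_i,\kappa_{ij},\alpha_{ij},\beta_{ij}$ are positive. One may think of the $u_i$ as population densities and of $\kappa_{ij}$ as the rate at which species $j$ harms species $i$. We write $\cH:=H_0^1(\Omega)^\ell$ and $\|\cdot\|$ for the $L^2$-norm of the gradient.

Clapp and Szulkin \cite{cs} proved that \eqref{system} is solvable whenever $\alpha_{ij}+\beta_{ij}<p$. Their a priori estimate depends on the rates, and they found solutions which blow up as $\kappa_{ij}\to\infty$. They asked \cite[Problem 5.5]{cs} whether one can always choose solutions which remain bounded in $\cH$. Such solutions are the ones which describe spatial separation of the species.

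For gradient systems the answer comes from energy minimization, and the limits are optimal partitions of $\Omega$ \cite{ctv1,ctv2}. Without an energy much less is known. Dancer and Du \cite{dd} treated two Lotka-Volterra species, starting from a sign-changing solution of nonzero index to the limit equation. For more Lotka-Volterra species there are constructions in domains with thin channels \cite{cf}, and on intervals and balls \cite{lt}. Gluing constructions for two components may be found in \cite{kpv,efpv}.

A basic obstacle is that the limit problem itself has been identified for two kinds of interaction: the variational one, where a Pohozaev identity is available \cite{cl,tt}, and the one of Lotka-Volterra type, $\alpha_{ij}=\beta_{ji}$, where the interaction terms cancel in a linear combination of the equations \cite{ctv3,ckl,tvz}. The uniform estimates of \cite{sz,z} also concern these two classes; in the plane, equicontinuity for a wider class was obtained in \cite{ww}. Neither device applies to, say, $u_i\sum_ju_j^3$, or to $u_i\sum_j a_{ij}u_j^2$ with a general matrix $(a_{ij})$.

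Put
\[
\gamma_{ij}:=\beta_{ij}-\alpha_{ji}+1 .
\]
We call the exponents \emph{balanced} if $\gamma_{ij}=\gamma_{ji}>0$ for all $i\ne j$, that is, if
\[
\alpha_{ij}+\beta_{ij}=\alpha_{ji}+\beta_{ji}\qquad\text{and}\qquad \alpha_{ji}<\beta_{ij}+1 .
\]
In this case we define the \emph{transmission coefficients}
\begin{equation}\label{sigma}
\sigma_{ij}:=\vartheta_{ij}\,(\kappa_{ij}/\kappa_{ji})^{1/\gamma_{ij}} .
\end{equation}
The number $\vartheta_{ij}=\vartheta(\alpha_{ij},\beta_{ij},\beta_{ji},\alpha_{ji})>0$ is given by an ordinary differential equation, see Lemma \ref{profile}. One has $\vartheta_{ij}\vartheta_{ji}=1$, so $\vartheta_{ij}=1$ if $\alpha_{ij}=\alpha_{ji}$. Our main result reads as follows.

\begin{theorem}\label{main}
Fix $N,\ell,p,\mu_i$, balanced exponents and numbers $t_1,\ldots,t_\ell>0$. For every $\Omega$ in an open and dense set of smooth bounded domains there exist $\eps,C>0$ such that \eqref{system} has a solution with $\|u\|\le C$ whenever
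\begin{equation}\label{cycle}
\kappa_{ij}>1/\eps\qquad\text{and}\qquad|\sigma_{ij}-t_i/t_j|<\eps\qquad\text{for all }i\ne j .
\end{equation}
\end{theorem}

Openness refers to diffeomorphisms which are $\cC^1$-close to the identity, and density to those which are $\cC^\infty$-close to it. We do not assume $\alpha_{ij}+\beta_{ij}<p$, and different pairs of species may compete at unrelated rates. For the model interaction $\kappa u_i^\alpha\sum_{j\ne i}u_j^\beta$ all $\sigma_{ij}$ equal $1$, and the only hypothesis is $\alpha<\beta+1$. For $\ell=2$ any fixed ratio $\kappa_{12}/\kappa_{21}$ is covered.

Some balance is indispensable. The next result shows that the question of \cite{cs}, in its full generality, has a negative answer.

\begin{theorem}\label{negative}
Let $\kappa_{ij}=\kappa_{ij,n}\to\infty$ for all $i\ne j$, and assume one of the following.
\begin{itemize}
\item[$(i)$] All quotients of the rates are bounded, and there are $i\ne j$ such that $\alpha_{jk}>\beta_{ij}+1$ for every $k\ne j$.
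\item[$(ii)$] There is $i$ such that, for each $j\ne i$, $\gamma_{ij}>0$ and either $\gamma_{ij}>\gamma_{ji}$ and $\kappa_{ij}/\kappa_{ji}$ is bounded, or $\gamma_{ij}=\gamma_{ji}$ and $\kappa_{ij}/\kappa_{ji}\to0$.
\end{itemize}
Then, for every $\Omega$, any corresponding solutions $u_n$ to \eqref{system} satisfy $\|u_n\|\to\infty$.
\end{theorem}

Thus $\alpha=\beta+1$ is the threshold for the model interaction, whatever $\ell$ is. The cases left open by these theorems are listed in Problem \ref{open}.

The first ingredient of the proofs is the identification of the limit problem. This result is local and allows general reaction terms.

\begin{theorem}\label{limit}
Let $f_i\in\cC^1[0,\infty)$, $f_i(0)=0$, and let $u_n$ be nonnegative, uniformly bounded solutions to
\[
-\Delta u_i=f_i(u_i)-\sum_{j\ne i}\kappa_{ij,n}u_i^{\alpha_{ij,n}}u_j^{\beta_{ij,n}},\qquad i=1,\ldots,\ell,
\]
in an open subset of $\rn$. Assume that the exponents are balanced and converge to balanced ones, that $\kappa_{ij,n}\to\infty$, and that the coefficients \eqref{sigma} converge to numbers $\sigma_{ij}\in(0,\infty)$. Then a subsequence converges locally uniformly to some $u$ with $u_iu_j=0$ for $i\ne j$, and
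\begin{equation}\label{ineq}
-\Delta u_i\le f_i(u_i),\qquad
-\Delta\Big(u_i-\sum_{j\ne i}\sigma_{ij}u_j\Big)\ge f_i(u_i)-\sum_{j\ne i}\sigma_{ij}f_j(u_j)
\end{equation}
in the sense of distributions.
\end{theorem}

These are the inequalities found in \cite{ctv3} for Lotka-Volterra systems. So the free boundary theory based on them applies to every balanced interaction. Since no cancellation is available, we derive \eqref{ineq} by sliding barriers built from one-dimensional solutions.

The second ingredient is that, after an arbitrarily small perturbation of $\Omega$, each optimal partition is an isolated solution to \eqref{ineq} with $\sigma_{ij}=1$. For a scalar equation such statements follow from transversality theory \cite{st}. For $\ell\ge3$ the limit problem is not a smooth equation, and its interfaces may have singularities. We show instead that a non-isolated optimal partition prevents the least energy from being twice differentiable with respect to the domain. Once isolation is known, Theorem \ref{limit} lets us deform the exponents to variational ones without changing the local degree.

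Section \ref{sec:ode} contains the one-dimensional analysis, and Theorem \ref{limit} is proved in Section \ref{sec:limit}. Optimal partitions are studied in Section \ref{sec:opt}. Theorems \ref{main} and \ref{negative} are proved in Sections \ref{sec:main} and \ref{sec:neg}. In the appendix we show that the singular set of the interfaces has zero capacity. Throughout, $t^\pm:=\max\{\pm t,0\}$.

\section{Two lemmas on functions of one variable}\label{sec:ode}

Let $\cE$ be the convex set of all $e=(a,b,c,d)\in(0,\infty)^4$ such that
\[
\gamma:=b-d+1=c-a+1>0 .
\]
A \emph{profile} for $e$ is a nonnegative solution on $\R$, with bounded derivatives, to
\begin{equation}\label{ode}
U''=U^aV^b,\qquad V''=U^cV^d,\qquad U(0)=V(0)=1,
\end{equation}
such that $U(-\infty)=V(\infty)=0$. Its \emph{slopes} are $S:=\sup U'$ and $T:=\sup|V'|$. The case $e=(1,2,2,1)$ was studied in \cite{blwz}.

\begin{lemma}\label{profile}
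\begin{itemize}
\item[$(i)$] Every $e\in\cE$ has a profile.
\item[$(ii)$] If $e_n\to e$ in $\cE$, then any sequence of profiles for $e_n$ has a subsequence converging in $\cC^1_{loc}$ to a profile for $e$, with convergence of the slopes.
\item[$(iii)$] The quotient $\vartheta(e):=S/T$ does not depend on the profile. It is continuous on $\cE$, and $\vartheta(d,c,b,a)=1/\vartheta(a,b,c,d)$.
\end{itemize}
\end{lemma}

Part $(iii)$ is proved at the end of Section \ref{sec:limit}. Until then $\vartheta(e)$ denotes the quotient for an arbitrarily chosen profile.

\begin{proof}[Proof of $(i)$ and $(ii)$]
Let $(U,V)$ be a nonnegative solution to \eqref{ode} on $[-L,L]$ with $U(-L)=V(L)=0$, or a profile, in which case $L=\infty$. Both functions are convex, $U'\ge0\ge V'$, and $S,T$ are defined as above. The constants below are locally uniform in $e$. For $t\ge0$ we have $V\le1$. Since $d<b+1$,
\begin{equation}\label{energy}
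V'(t)^2\ge2\int_t^LV''|V'|\ge\frac2{d+1}U(t)^cV(t)^{b+2}.
\end{equation}
Hence $(V^{-b/2})'\ge C^{-1}U^{c/2}\ge(CS)^{-1}(U^{1+c/2})'$ as long as $V>0$. Integrating, we get $V^b\le C(1+S)^2U^{-c-2}$, and therefore
\begin{equation}\label{tail}
S^2-U'(t)^2=2\int_t^LU^aV^bU'\le2\int_{U(t)}^\infty y^a\min\{1,C(1+S)^2y^{-c-2}\}\,dy .
\end{equation}
As $a+1<c+2$, this gives $S\le U'(0)+C(1+S)^{(a+1)/(c+2)}$. For $t\le0$ we have $0\le U\le1$ and $V\le1+T|t|$, so $U'(0)\le h^{-1}+h(1+Th)^b$ if $0<h\le L$. Taking $h=\min\{L,(1+T)^{-b/(b+2)}\}$ yields
\[
S\le L^{-1}+C(1+T)^{b/(b+2)}+C(1+S)^{(a+1)/(c+2)} .
\]
There is a symmetric estimate for $T$, and all powers are less than $1$. Thus
\begin{equation}\label{slopes}
S+T\le C(1+L^{-1}).
\end{equation}

For $L<\infty$ and $\tau\in[0,1]$, consider the same boundary value problem with right-hand sides $\tau(U^+)^a(V^+)^b$ and $\tau(U^+)^c(V^+)^d$. Its solutions are convex, and affine wherever they are negative, hence nonnegative. Rescaling $t$ by $\sqrt\tau$ shows that \eqref{slopes} holds for all $\tau$. So the Leray-Schauder theorem gives a solution for $\tau=1$. Letting $L\to\infty$ we obtain a monotone solution on $\R$ with bounded derivatives. It has $U(-\infty)=0$ because $U''\ge U^a$ on $(-\infty,0]$, and similarly $V(\infty)=0$. This proves $(i)$.

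The same argument gives the convergence of profiles in $(ii)$. By the analogue of \eqref{energy} for $U$ we have $U'(0)\ge C^{-1}$. So \eqref{tail} shows that $U'(t)\to S$ as $t\to\infty$, uniformly in $n$. The same applies to $V$, and the slopes converge.
\end{proof}

The pair $(\lambda U(kt),\mu V(kt))$ solves $U''=\kappa U^aV^b$, $V''=\kappa'U^cV^d$ with $\kappa=k^2\lambda^{1-a}\mu^{-b}$ and $\kappa/\kappa'=(\lambda/\mu)^\gamma$. Hence, given $\kappa,\kappa',B>0$, some rescaled profile solves this system and has slopes
\begin{equation}\label{scaling}
\vartheta(e)(\kappa/\kappa')^{1/\gamma}B\qquad\text{and}\qquad B .
\end{equation}

Next we build barriers for one species facing several competitors. Let $\cI$ be a finite nonempty set. For $j\in\cI$, let $e_j=(a_j,b_j,c_j,d_j)$ and $\kappa_j,\kappa_j'>0$ depend on an index $n$, which we suppress. We assume that
\begin{equation}\label{data}
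e_j\text{ converges in }\cE,\qquad\kappa_j\to\infty,\qquad
\vartheta(e_j)(\kappa_j/\kappa_j')^{1/\gamma_j}\to\sigma_j\in(0,\infty).
\end{equation}
In particular, $\kappa_j$ and $\kappa_j'$ are comparable.

\begin{lemma}\label{barrier}
Let $k\in\cI$, $B>0$ and $A>\sigma_kB$. There exist $\eps\in(0,1)$ and, for all $n$ in a subsequence, functions $U$ and $V_j\ge0$ on $\R$, of class $\cC^1$ and piecewise $\cC^2$, such that $U\in\cC^2(0,\infty)$ and, for all $j\in\cI$,
\begin{gather*}
U(0)=0,\qquad\eps\le U'\le A,\qquad V_j'\le0,\qquad V_j\ge\eps t^-,\qquad V_k\ge Bt^-,\\
U''\ge(1+\eps)\sum_j\kappa_j(U^+)^{a_j}V_j^{b_j},\qquad(1+\eps)V_j''\le\kappa_j'(U^+)^{c_j}V_j^{d_j}.
\end{gather*}
\end{lemma}

\begin{proof}
First we treat the index $k$, which we omit from the exponents. Fix $\rho>1$ close to $1$. By \eqref{scaling} there is a rescaled profile with
\[
\wt U''=\rho^2\kappa_k\wt U^a\wt V^b,\qquad\rho^2\wt V''=\kappa_k'\wt U^c\wt V^d,\qquad\wt V'(-\infty)=-\rho B,
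\]
and $\wt U'(\infty)$ converges to a number in $(0,A)$ as $n\to\infty$. Let $t_1$ be the point where $\wt V'=-B$. Then $\wt U(t_1)>0$, since otherwise $\wt V$ would be affine on $(-\infty,t_1]$. Put $U_0:=\wt U-(1-\rho^{-1/c})\wt U(t_1)$ and translate so that $U_0(0)=0$. Then $t_1>0$. Let $V_k:=\wt V$ on $[t_1,\infty)$, continued to the left by its tangent line. We have $Bt^-\le V_k\le\wt V$ and
\[
U_0''\ge\rho^2\kappa_k(U_0^+)^aV_k^b,\qquad\rho V_k''\le\kappa_k'(U_0^+)^cV_k^d .
\]
The quotient $U_0'(0)/\wt U'(\infty)$ is invariant under the rescaling. So Lemma \ref{profile}$(ii)$ gives $\eps_0>0$ such that $U_0'\ge\eps_0$ on $[0,\infty)$ along a subsequence.

Now let $j\ne k$, and write $(a,b,c,d)$ for $e_j$. Put $m:=(c+2)/b$, and let $\psi(y):=y^{-m}/m$ for $y\ge1$, continued to the left by its tangent line. For $\eta>0$ define
\[
V_j(t):=\eta h\,\psi(t/h),\qquad\text{where}\quad\kappa_j'\eps_0^cm^{-d}\eta^{d-1}h^{c+d+1}=2(m+1).
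\]
Then $V_j\ge\eta t^-$, and $2V_j''\le\kappa_j'(\eps_0t^+)^cV_j^d$ because $m(d-1)<c+2$. Since $mb>a+1$ and $a+b=c+d$,
\[
\int_0^\infty\kappa_j(At)^aV_j^b\,dt\le C\kappa_j\eta^bh^{a+b+1}\le C\eta^{\gamma_j},
\]
with $C$ independent of $n$ and $\eta$.

Let $W(0)=W'(0)=0$ and $W''=2\sum_{j\ne k}\kappa_j(At)^{a_j}V_j^{b_j}$. Put $U:=U_0+W$ on $[0,\infty)$ and continue it linearly. If $\eta$ is fixed small enough, then $U'\le A$ and $U^{a_k}\le\rho U_0^{a_k}$ on $[0,\infty)$ for large $n$. All assertions follow.
\end{proof}

\section{The limit of strong competition}\label{sec:limit}

Assume \eqref{data}. Let $u=u_n$ and $v_j=v_{n,j}$, $j\in\cI$, be nonnegative, uniformly bounded $\cC^2$-functions on an open set. We suppose that they converge in $L^1_{loc}$ and that
\begin{equation}\label{H}
\begin{cases}
-Lu\le\Delta u\le Lu+o(1)+\sum_j\kappa_ju^{a_j}v_j^{b_j},\\
\Delta v_j\ge-Lv_j+\kappa_j'\min\{u,\delta\}^{c_j}v_j^{d_j},
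\end{cases}
\end{equation}
where $L,\delta>0$ are fixed and $o(1)\to0$ locally uniformly. We use the half-relaxed limits of Barles and Perthame \cite{bp},
\[
\ul u(x):=\liminf_{n\to\infty,\ y\to x}u_n(y),\qquad\ol u(x):=\limsup_{n\to\infty,\ y\to x}u_n(y),
\]
and define $\ol v_j$ in the same way.

As $\Delta u_n\ge-C$, the mean value inequality shows that $\ol u(x)$ is the limit, as $r\to0$, of the averages of $\lim u_n$ over $B_r(x)$. So $\ol u$ is an upper semicontinuous representative of $\lim u_n$, and the set $\{\ol u>0\}$ has density $1$ at each of its points. The same holds for $\ol v_j$. Testing the second line of \eqref{H} with a cut-off function gives $\ol u\,\ol v_j=0$ almost everywhere, and hence everywhere.

\begin{lemma}\label{decay}
In the open set $\{\ul u>0\}$ we have $\kappa_jv_j^{b_j}\to0$ locally uniformly. Consequently, $u_n\to\ul u=\ol u$ in $\cC^1_{loc}$ and $\Delta\ul u\le L\ul u$ in this set.
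\end{lemma}

\begin{proof}
Fix $q$ with $\max\{1,\lim d_j\}<q<1+\lim b_j$. Locally, $\Delta v_j\ge C^{-1}\kappa_jv_j^q-Lv_j$. The Keller-Osserman estimate gives $v_j\le C\kappa_j^{-1/(q-1)}$ on compact subsets, and the first assertion follows. The second one is a consequence of elliptic estimates.
\end{proof}

\begin{lemma}\label{corner}
Let $\vp\in\cC^2$, $\vp(x_0)=0$ and $\nabla\vp(x_0)\ne0$. Let $k\in\cI$, $B>0$ and $A>\sigma_kB$. Suppose that, near $x_0$,
\[
\ul u\ge A\vp^+,\qquad\ol v_k\le B\vp^-,\qquad\ol v_j\le\omega\,\vp^-\quad\text{for }j\ne k,
\]
where $\omega(x)\to0$ as $x\to x_0$. Then $\ul u(x_0)>0$.
\end{lemma}

\begin{proof}
We may assume $x_0=0$ and $|\nabla\vp(0)|=1$. If $\ul u(0)=0$, pass to a subsequence with $u_n(x_n)\to0$ for some $x_n\to0$. Choose $\rho>1$ with $A/\rho^2>\sigma_k\rho B$, and apply Lemma \ref{barrier} with $A/\rho^2$ and $\rho B$ in place of $A$ and $B$. Let $M$ be an upper bound for $Lu_n+1$, and put
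\[
\psi:=\vp+\Lambda\vp^2-|x|^2,\qquad h:=1+(L+1)(r^2-|x|^2).
\]
Fix $\Lambda$ so that $\eps\Delta\psi(0)>M$. Then fix $r$ so small that the hypotheses hold in $\ol B_r$, with $\omega\le\eps/\rho$, and that in this ball
\begin{gather*}
\rho^{-1}\le1+\Lambda\vp\le\rho,\qquad U(\psi+r^2)\le\delta,\qquad\eps\Delta\psi\ge M,\\
h\Delta\psi+2\nabla h\cdot\nabla\psi\ge0,\qquad\Delta h\le-(L+1)h,\\
h|\nabla\psi|^2\le1+\eps,\qquad(1+\tfrac\eps2)h^{b_j}\le(1+\eps)|\nabla\psi|^2 .
\end{gather*}
The compact set $K:=\partial B_r\cap\{\vp+\Lambda\vp^2\ge r^2/4\}$ lies in $\{\ul u>0\}$. By Lemma \ref{decay} there are $\eta_j=\eta_{n,j}>0$ such that $v_j<\eta_j$ on $K$ and $\kappa_j\eta_j^{b_j}\to0$. For $s\ge-r^2/2$ define
\[
U^s:=U(\psi-s),\qquad V_j^s:=h\big(V_j(\psi-s)+\eta_j\big).
\]
We claim that, for large $n$ and all such $s$,
\begin{equation}\label{slide}
u>U^s\qquad\text{and}\qquad v_j<V_j^s\quad(j\in\cI)\qquad\text{in }\ol B_r .
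\end{equation}
For $s=-r^2/2$ this contradicts $u_n(x_n)\to0$.

On $K$, \eqref{slide} holds because $U^s\le A\vp/\rho$. On $\partial B_r\smallsetminus K$ we have $\psi-s\le-r^2/4-\vp^-/\rho$, so \eqref{slide} follows from $U^s<0$ and the lower bounds for $V_j$. It holds in all of $\ol B_r$ for large $s$. If the claim fails, let $s$ be the largest value for which it does. Then the non-strict inequalities hold, with equality in one of them at an interior point.

Suppose $u=U^s$ at this point. Then $\nabla u=\nabla U^s\ne0$, so $u>0$ and
\[
\Delta u\ge U''|\nabla\psi|^2+U'\Delta\psi\ge(1+\tfrac\eps2)\sum_j\kappa_ju^{a_j}(hV_j)^{b_j}+M .
\]
Since $v_j^{b_j}\le(1+\frac\eps2)(hV_j)^{b_j}+C\eta_j^{b_j}$, this contradicts \eqref{H} for large $n$.

Suppose $v_j=V_j^s$. Then $v_j>0$ and
\begin{align*}
\Delta v_j&\le hV_j''|\nabla\psi|^2+V_j'\,(h\Delta\psi+2\nabla h\cdot\nabla\psi)+(V_j+\eta_j)\Delta h\\
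&\le\kappa_j'\min\{u,\delta\}^{c_j}v_j^{d_j}-(L+1)v_j .
\end{align*}
(At a jump of $V_j''$ we use the larger one-sided value.) This contradicts \eqref{H} as well.
\end{proof}

\begin{lemma}\label{uniform}
$u_n\to\ol u$ locally uniformly.
\end{lemma}

\begin{proof}
We must show $\ul u=\ol u$. By Lemma \ref{decay} it suffices to exclude a point $x_0$ with $\ul u(x_0)=0<\ol u(x_0)=:3\eta$. Along a subsequence there would be $y_n\to x_0$ with $u_n(y_n)\ge2\eta$ and $r_n:=\operatorname{dist}(y_n,\{u_n\le\eta\})\to0$. Put $w_n(x):=u_n(y_n+r_nx)$ and rescale the $v_j$ likewise. These tend to $0$ locally uniformly, as $\ol v_j(x_0)=0$. The rescaled functions satisfy \eqref{H} with $L,\kappa_j,\kappa_j'$ multiplied by $r_n^2$.

Passing to a subsequence, $w_n$ converges in $L^1_{loc}(\rn)$ and each $r_n^2\kappa_j$ is bounded or tends to infinity. We absorb the terms of the first kind into $o(1)$. If no term remains, then $\Delta w_n\to0$ locally uniformly.

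Otherwise the previous lemmas apply. The set $\{\ul w>0\}$ contains $B_1$. If it is not $\rn$, some ball in it has a boundary point $x_1$ with $\ul w(x_1)=0$. Hopf's lemma gives $\ul w\ge A\vp^+$ with $A>0$, where $\vp$ is the signed distance to the boundary of this ball. This contradicts Lemma \ref{corner} with $B$ small. So $\ul w>0$ in $\rn$, and again $\Delta w_n\to0$, by Lemma \ref{decay}.

Hence $w_n$ converges locally uniformly to a bounded harmonic function on $\rn$. It is at least $2\eta$ at the origin and equals $\eta$ at a point of $\partial B_1$. This is impossible.
\end{proof}

Let $G$ be an open set of class $\cC^2$ near $x_0\in\partial G$, and $\sd:=\operatorname{dist}(\cdot,\partial G)$. Let $B^r$ be the ball of radius $r/4$ whose center lies on the inner normal at distance $r/2$ from $x_0$. The weak Harnack inequality and the usual barriers give the following form of Hopf's lemma. If $r$ is small, and $z\ge0$ is lower semicontinuous with $\Delta z\le M$ in $G\cap B_r(x_0)$, then
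\begin{equation}\label{hopf}
z\ge\Big(\frac1{Cr}\fint_{B^r}z-CMr\Big)\,\sd\qquad\text{in }G\cap B_{r/2}(x_0).
\end{equation}

\begin{lemma}\label{onephase}
Let $v_j\ge0$ be bounded and upper semicontinuous in $G$, with $\Delta v_j\ge-C$ and $v_jv_k=0$ a.e.\ for $j\ne k$. Assume they tend to $0$ at $\partial G$ near $x_0$. Then the numbers $\lambda_j:=\limsup_{x\to x_0}v_j/\sd$ are finite,
\[
\fint_{B^r}|v_j-\lambda_j\sd|=o(r),
\]
and at most one $\lambda_j$ is positive.
\end{lemma}

\begin{proof}
A barrier gives $v_j\le C\sd$ near $x_0$. Apply \eqref{hopf} to $z:=(\lambda_j+\eps)\sd-v_j$, which is nonnegative in $G\cap B_r(x_0)$ for small $r$. Since $\liminf_{x\to x_0}z/\sd=\eps$, we get $\fint_{B^r}z\le Cr(\eps+r)$. This proves the asymptotic formula. The last assertion follows from it, because $v_jv_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
The $u_n$ are of class $\cC^2$ and bounded in $H^1_{loc}$, so a subsequence converges in $L^1_{loc}$. For each $i$, \eqref{H} holds for $u_{n,i}$ and $v_j=u_{n,j}$, $j\ne i$, with $e_j=(\alpha_{ij},\beta_{ij},\beta_{ji},\alpha_{ji})$, $\kappa_j=\kappa_{ij}$ and $\kappa_j'=\kappa_{ji}$. By Lemmas \ref{decay} and \ref{uniform}, the convergence is locally uniform, $u_iu_j=0$, and $-\Delta u_i=f_i(u_i)$ where $u_i>0$. The first inequality in \eqref{ineq} is clear.

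Write the second one as $-\Delta w\ge g$. The functions $w$ and $g$ are continuous, equality holds where $w\ne0$, and $g=0$ where $w=0$. It suffices to prove the inequality in the viscosity sense. If it fails, there is a quadratic polynomial $\vp$ with $\Delta\vp>0$ such that $w-\vp$ has a strict local minimum at a zero of $w$, say at $0$.

We may assume $\nabla\vp(0)\ne0$, by a device from \cite{is}. Indeed, suppose $\nabla\vp(0)=0$, and let $\xi$ be an eigenvector of $D^2\vp$ with positive eigenvalue. For small $\eps>0$, the function $w-\vp-\eps|x\cdot\xi|$ has a local minimum near $0$. At that point one of the functions $\vp\pm\eps x\cdot\xi$ is a test function with nonzero gradient. The point is again a zero of $w$, and a small quadratic term makes the minimum strict.

For small $\eps>0$, the function $(1-\eps)w^+-w^--\vp$ has a local minimum at some $x_0$ near $0$. Since $\Delta\vp>|g(x_0)|$, we have $w(x_0)=0$. Subtracting a constant from $\vp$, we obtain $\vp(x_0)=0$ and
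\[
u_i\ge(1-\eps)^{-1}\vp^+,\qquad u_j\le\sigma_{ij}^{-1}\vp^-\quad(j\ne i)\qquad\text{near }x_0 .
\]
By Lemma \ref{onephase} with $G=\{\vp<0\}$, all but one of the $u_j$, $j\ne i$, are $o(\vp^-)$ at $x_0$. Now Lemma \ref{corner} gives $u_i(x_0)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{profile}$(iii)$]
Let $(U,V)$ and $(\wt U,\wt V)$ be profiles for $e$, and use the first one to define $\vartheta(e)$. Theorem \ref{limit}, applied to $n^{-1}(\wt U(nx_1),\wt V(nx_1))$, shows that $\wt Sx_1^+-(S/T)\wt Tx_1^-$ is superharmonic. Hence $\wt S/\wt T\le S/T$, and equality holds by symmetry. Continuity follows from $(ii)$. Finally, $(V(-t),U(-t))$ is a profile for $(d,c,b,a)$.
\end{proof}

\section{Optimal configurations}\label{sec:opt}

From now on $f_i(s):=\mu_i(s^+)^p$ and $F_i(s):=\int_0^sf_i$. We write
\[
\wh u_i:=u_i-\sum_{j\ne i}u_j,\qquad\wh f_i(u):=f_i(u_i)-\sum_{j\ne i}f_j(u_j).
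\]
A \emph{configuration} is an element $u\in\cH$ with $u_i\ge0$, $u_i\ne0$ and $u_iu_j=0$ for $i\ne j$. Let $\cS$ be the set of configurations such that
\begin{equation}\label{classS}
-\Delta u_i\le f_i(u_i),\qquad-\Delta\wh u_i\ge\wh f_i(u),\qquad i=1,\ldots,\ell .
\end{equation}
Testing both inequalities with $u_i$ gives $\|u_i\|^2=\io f_i(u_i)u_i$. As $p$ is subcritical, nonnegative solutions to the first inequality are bounded in $L^\infty$ in terms of their norm.

We need the following facts from \cite{ctv4} and \cite[Theorem 1.1 and Section 8]{tt}. Each $u\in\cS$ is locally Lipschitz continuous, and its zero set has Hausdorff dimension at most $N-1$. Outside a relatively closed \emph{singular set} $Z$, the zero set is locally a $\cC^1$-hypersurface. The set $Z$ has dimension at most $N-2$, and is locally finite if $N=2$. In particular, $\Omega\smallsetminus Z$ is connected, and near each of its points at most two components of $u$ are nonzero. The next lemma is proved in the appendix.

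\begin{lemma}\label{capacity}
$Z$ has zero capacity. Hence $\cC_c^\infty(\Omega\smallsetminus Z)$ is dense in $H^1_0(\Omega)$.
\end{lemma}

Let $J(u):=\frac12\|u\|^2-\sum_i\io F_i(u_i)$ and $su:=(s_1u_1,\ldots,s_\ell u_\ell)$. If all $u_i^+\ne0$, put
\[
\Psi(u):=\max_{s\in(0,\infty)^\ell}J(su)=\Big(\frac12-\frac1{p+1}\Big)\sum_i\bigg(\frac{\|u_i\|^{p+1}}{\io f_i(u_i)u_i}\bigg)^{\frac2{p-1}}.
\]
Let $m(\Omega)$ be the infimum of $\Psi$ over all configurations. It is attained, by Rellich's theorem. A minimizer normalized by $\|u_i\|^2=\io f_i(u_i)u_i$ for all $i$ will be called \emph{optimal}. The following fact goes back to \cite{ctv2}.

\begin{lemma}\label{extremal}
Optimal configurations belong to $\cS$.
\end{lemma}

\begin{proof}
Let $0\le\zeta\in\cC_c^\infty(\Omega)$ and $t\downarrow0$. Replacing $u_i$ by $(u_i-t\zeta)^+$ gives the first inequality in \eqref{classS}. Testing it with $\min\{u_j,Ct\}$ we get $\int_{\{u_j\le Ct\}}|\nabla u_j|^2=O(t)$. Now let $v_i:=(\wh u_i+t\zeta)^+$ and $v_j:=(u_j-t\zeta)^+$ for $j\ne i$. Then $v$ is a configuration, $\wh v_i=\wh u_i+t\zeta$, and $\|v_j\|^2-\io f_j(v_j)v_j=O(t)$ for every $j$. Hence
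\[
\Psi(v)=J(v)+O(t^2)=m(\Omega)+t\io\big(\nabla\wh u_i\cdot\nabla\zeta-\wh f_i(u)\zeta\big)+o(t),
\]
and the second inequality follows.
\end{proof}

\begin{lemma}\label{patch}
For each $u\in\cS$ there are $i$ and a ball $B$ centered on $\partial\Omega$ such that $u_i>0$ in $B\cap\Omega$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{onephase} with $G=\Omega$. Suppose all $\lambda_j$ vanish at every boundary point. Then $|u|=o(\sd)$ uniformly as $\sd\to0$. Cutting off a test function in the layer $\{\sd<\eps\}$ produces an error of order $\eps^{-2}\int_{\{\sd<\eps\}}|u|=o(1)$. So the extension of $u$ by zero satisfies \eqref{classS} in a large ball. This is impossible, since its zero set has interior points.

Hence, at some $x_0\in\partial\Omega$, one $\lambda_i$ is positive and the others vanish. Choose $\eps_r\to0$ with $z:=\wh u_i+\eps_r\sd\ge0$ in $\Omega\cap B_r(x_0)$. We have $\Delta z\le C$ and $\fint_{B^r}z\ge r/C$. So \eqref{hopf} gives $\wh u_i>0$ in $\Omega\cap B_{r/2}(x_0)$ for small $r$.
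\end{proof}

For $u,v\in\cS$ let $D(u,v):=\sum_i|u_i-v_i|$. This is the distance in the tree formed by the positive coordinate half-axes; compare \cite{wz} for its use in uniqueness proofs. We have $|\wh u_i-\wh v_i|\le D$, with equality where $u_i>0$ or $v_i>0$. It follows that
\[
|\nabla D|^2=|\nabla u|^2+|\nabla v|^2-2\sum_i\nabla\wh u_i\cdot\nabla v_i\qquad\text{a.e.}
\]
Test the inequality for $\wh u_i$ with $v_i$, and use $\sum_i\wh f_i(u)v_i=\sum_if_i(u_i)\wh v_i$. This yields
\begin{equation}\label{convex}
J(v)-J(u)\ge\tfrac12\|D(u,v)\|^2-\io R(u,v),
\end{equation}
where
\[
R(u,v):=\sum_i\big(F_i(v_i)-F_i(u_i)-f_i(u_i)(\wh v_i-u_i)\big).
\]
Where $u$ and $v$ lie on the same half-axis, $R$ is a Taylor remainder. Elsewhere $|R|\le CD^{p+1}$. So $|R|\le CD^2$ for $u,v$ in a bounded subset of $\cS$.

\begin{proposition}\label{second}
Suppose an optimal configuration $u$ is not isolated in $\cS$. Then there are a ball $B$ centered on $\partial\Omega$ and a coordinate vector $\xi$ with the following property. If $0\le\zeta\in\cC_c^\infty(B)$, $\zeta\not\equiv0$ on $\partial\Omega$, and $\Omega_t:=(\id+t\zeta\xi)(\Omega)$, then
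\[
\liminf_{t\to0}\frac{m(\Omega_t)+m(\Omega_{-t})-2m(\Omega)}{t^2}=-\infty .
\]
\end{proposition}

\begin{proof}
Let $u_n\in\cS$, $u_n\ne u$, $u_n\to u$ in $\cH$ and a.e. Let $\delta_n$ be the $L^2$-norm of $D(u_n,u)$, and put
\[
\rho_n:=\frac{D(u_n,u)}{\delta_n},\qquad\phi_{n,i}:=\frac{\wh u_{n,i}-\wh u_i}{\delta_n},\qquad Q:=\sum_if_i'(u_i).
\]
Adding \eqref{convex} for $(u,u_n)$ and for $(u_n,u)$ shows that $\|\rho_n\|$ is bounded. Passing to a subsequence, $\rho_n\to\rho\ne0$ weakly in $H^1_0$ and strongly in $L^2$, and $\phi_{n,i}\to\phi_i$ weakly in $L^2$. In $\{u_i>0\}$ we have $|\phi_{n,i}|=\rho_n$. So $\phi_{n,i}$ is bounded in $H^1$ on this set, and $|\phi_i|=\rho$ there.

\emph{Step 1: the linearized equation.} Let $E_n$ be the set where $u_n$ and $u$ do not lie on the same open half-axis. Its measure tends to $0$, so $\int_{E_n}\rho_n^2\to0$. Using Taylor's formula outside $E_n$, we obtain
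\begin{equation}\label{taylor}
\frac{\wh f_i(u_n)-\wh f_i(u)}{\delta_n}\rightharpoonup Q\phi_i\quad\text{in }L^2,\qquad\frac2{\delta_n^2}\io R(u_n,u)\to\io Q\rho^2 .
\end{equation}
Consider a ball in which all components of $u$ other than $u_i,u_j$ vanish, $i\ne j$. There $\wh u_i=-\wh u_j$, so the inequalities for $\wh u_i$ and $\wh u_j$ in \eqref{classS} are equalities. Subtracting them from those for $u_n$ gives $-\Delta\phi_i\ge Q\phi_i$ and $-\Delta\phi_j\ge Q\phi_j$. Moreover, $\phi_{n,i}+\phi_{n,j}=0$ in this ball outside $E_n$, so $\phi_i+\phi_j=0$. Therefore
\begin{equation}\label{jacobi}
-\Delta\phi_i=Q\phi_i\qquad\text{and}\qquad\rho=|\phi_i|
\end{equation}
in the ball. Such balls cover the connected set $\Omega\smallsetminus Z$. By unique continuation, $\rho$ does not vanish on any open set.

\emph{Step 2: the energy of $u_n$.} Let $\eta:=\min\{z^+,\rho\}$ with $z\in\cC_c^\infty(\Omega\smallsetminus Z)$. In each of the above balls, $\eta\operatorname{sgn}\phi_i$ is the truncation of $\phi_i$ between $\pm z^+$, hence belongs to $H^1$. Using \eqref{jacobi} and a partition of unity we get $\io\nabla\rho\cdot\nabla\eta=\io Q\rho\eta$. By Lemma \ref{capacity} we may let $z\to\rho$. Thus $\|\rho\|^2=\io Q\rho^2$. Now \eqref{convex} for $(u_n,u)$, \eqref{taylor} and weak lower semicontinuity give
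\begin{equation}\label{flat}
J(u_n)\le m(\Omega)+o(\delta_n^2).
\end{equation}

\emph{Step 3: variation of the domain.} Take $i$ and $B$ from Lemma \ref{patch}. In $B\cap\Omega$ the functions $u_i$ and $\phi_i$ solve their equations classically, are $\cC^2$ up to $\partial\Omega$, and vanish there. Hopf's lemma gives $\partial_\nu u_i<0$. By Step 1 and unique continuation, $\partial_\nu\phi_i\not\equiv0$. After replacing $B$ by a smaller ball, we may assume that $\partial_\nu u_i\,\partial_\nu\phi_i\ \xi\cdot\nu$ has a strict sign on $B\cap\partial\Omega$ for some coordinate vector $\xi$.

Let $X:=\zeta\xi$. Transplanting $v\in\cS$ to $\Omega_t$ and evaluating $\Psi$, we find
\begin{equation}\label{transplant}
m(\Omega_t)\le J(v)+tg(v)+Ct^2,
\end{equation}
with $C$ uniform on bounded subsets of $\cS$ and
\[
g(v):=\sum_j\io\Big(\big(\tfrac12|\nabla v_j|^2-F_j(v_j)\big)\operatorname{div}X-X'\nabla v_j\cdot\nabla v_j\Big).
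\]
In $B\cap\Omega$ we have $\sum_j\nabla u_{n,j}\otimes\nabla u_{n,j}=\nabla\wh u_{n,i}\otimes\nabla\wh u_{n,i}$, $\wh u_{n,i}=u_i+\delta_n\phi_{n,i}$, and $\sum_jF_j(u_{n,j})=F_i(u_i)+\delta_nf_i(u_i)\phi_{n,i}+R(u,u_n)$. Hence
\[
\frac{g(u_n)-g(u)}{\delta_n}\to\io\operatorname{tr}(TX'),
\]
where
\[
T:=\big(\nabla u_i\cdot\nabla\phi_i-f_i(u_i)\phi_i\big)I-\nabla u_i\otimes\nabla\phi_i-\nabla\phi_i\otimes\nabla u_i .
\]
The equations for $u_i$ and $\phi_i$ give $\operatorname{div}T=0$. So the limit equals
\[
\lambda:=-\int_{\partial\Omega}\partial_\nu u_i\,\partial_\nu\phi_i\ X\cdot\nu\ne0 .
\]
Fix $\eps>0$ and let $t:=-\eps\delta_n\operatorname{sgn}\lambda$. Use \eqref{transplant} with $(u_n,t)$ and with $(u,-t)$. By \eqref{flat}, the quotient in the statement is at most $-|\lambda|/\eps+2C+o(1)$. As $\eps$ is arbitrary, the proof is finished.
\end{proof}

\begin{corollary}\label{generic}
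For every $\Omega$ there are diffeomorphisms $\Phi$, arbitrarily $\cC^\infty$-close to the identity, such that all optimal configurations of $\Phi(\Omega)$ are isolated in $\cS$.
\end{corollary}

\begin{proof}
For each ball with rational center and radius, fix a smooth $\zeta\ge0$ which is positive exactly on that ball. Let $X_1,X_2,\ldots$ be the products of these functions with the coordinate vectors. Consider $\Phi=\id+\sum_k\tau_kX_k$, where the $\tau_k$ are independent and uniformly distributed in $[-\eps_k,\eps_k]$. If the $\eps_k$ are small enough, $\Phi$ is a diffeomorphism in a prescribed $\cC^\infty$-neighborhood of the identity.

As a function of a single $\tau_k$, the number $m(\Phi(\Omega))$ is the infimum of the values of $\Psi$ at transplanted configurations. Each of these is a positive function $y(\tau_k)$ with $|y'|+|y''|\le Cy$. So the infimum is semiconcave, and has a second order expansion at almost every $\tau_k$. By Fubini's theorem, almost surely it has such an expansion in each of the variables.

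Given $B$ and $\xi$ as in Proposition \ref{second} for $\Phi(\Omega)$, one of the fields $X_k\circ\Phi^{-1}$ has the form required there. So, almost surely, every optimal configuration is isolated.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

The substitution $u_i=t_i\wt u_i$ preserves the form of \eqref{system}. It replaces $\mu_i$ by $\mu_it_i^{p-1}$ and $\sigma_{ij}$ by $\sigma_{ij}t_j/t_i$. So we may assume that all $t_i=1$. Theorem \ref{main} then follows from Corollary \ref{generic} and the next result, which also locates the solutions.

\begin{proposition}\label{degree}
Fix balanced exponents. Let $u_0$ be an optimal configuration of $\Omega$ which is isolated in $\cS$, and let $\delta>0$. There is $\eps>0$ such that, if
\[
\|\Phi-\id\|_{\cC^1}<\eps,\qquad\kappa_{ij}>1/\eps,\qquad|\sigma_{ij}-1|<\eps\qquad(i\ne j),
\]
then \eqref{system} has a solution $u$ in $\Phi(\Omega)$ with $\|u\circ\Phi-u_0\|<\delta$.
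\end{proposition}

\begin{proof}
Let $Y:=\{w\in\cH:w_i\perp u_{0,i}\text{ for all }i\}$ and $\Lambda:=(1-\theta,1+\theta)^\ell$. We use $(s,w)$ as coordinates on the open set
\[
\cO:=\{s(u_0+w):s\in\Lambda,\ w\in Y,\ \|w\|<r\}.
\]
Choose first $\theta$ and then $r$ so small that $\ol\cO$ lies in the open $\delta$-ball about $u_0$ and $\ol\cO\cap\cS=\{u_0\}$. We also require that, for $\|w\|\le r$, the function $s\mapsto J(s(u_0+w))$ be uniformly concave on $\ol\Lambda$, with its maximum in $[1-\frac\theta2,1+\frac\theta2]^\ell$.

Let $\chi$ be smooth, odd, nondecreasing, equal to the identity on $[-M,M]$ and constant near $\pm\infty$. In $\Phi(\Omega)$ consider
\begin{equation}\label{trunc}
-\Delta u_i=f_i(u_i)-\chi'(u_i)\operatorname{sgn}(u_i)\sum_{j\ne i}\kappa_{ij}|\chi(u_i)|^{\alpha_{ij}}|\chi(u_j)|^{\beta_{ij}} .
\end{equation}
Pulled back to $\Omega$, this is a fixed point equation for a compact map on $\cH$, which depends continuously on $\Phi$, the rates and the exponents. Its solutions are nonnegative and satisfy $-\Delta u_i\le f_i(u_i)$. So those in $\ol\cO$ have an $L^\infty$-bound independent of $\chi$ and of the parameters. We take $M$ larger than this bound. Then they solve \eqref{system}.

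\emph{Step 1: compactness.} Suppose $\Phi_n\to\id$ in $\cC^1$, $\kappa_{ij,n}\to\infty$, $\sigma_{ij,n}\to1$, and the exponents stay in a compact set of balanced ones. Let $u_n\in\ol\cO$ be corresponding solutions. By Theorem \ref{limit}, every weak limit point belongs to $\cS$. As $\ol\cO$ is weakly closed, $u_n\rightharpoonup u_0$. Testing the $i$-th equation with $u_{n,i}$ gives
\[
\limsup_{n\to\infty}\Big(\|u_{n,i}\|^2+\sum_{j\ne i}\kappa_{ij,n}\io u_{n,i}^{\alpha_{ij,n}+1}u_{n,j}^{\beta_{ij,n}}\Big)\le\io f_i(u_{0,i})u_{0,i}=\|u_{0,i}\|^2 .
\]
Hence $u_n\to u_0$ strongly, and the interaction integrals tend to $0$.

\emph{Step 2: homotopy.} Join $\Phi$ linearly to the identity. For each pair $i<j$, join $(\alpha_{ij},\beta_{ij},\beta_{ji},\alpha_{ji})$ linearly to $(1,2,2,1)$ within $\cE$. At the same time, move $\sigma_{ij}$ linearly to $1$ and $\min\{\kappa_{ij},\kappa_{ji}\}$ linearly to $\kappa:=\min_{k\ne l}\kappa_{kl}$. By \eqref{sigma} and Lemma \ref{profile}$(iii)$, this determines the rates continuously. If $\eps$ is small, Step 1 shows that no solution lies on $\partial\cO$ along the way. At the end we obtain the gradient of the $\cC^2$-functional
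\[
J_\kappa:=J+P_\kappa,\qquad P_\kappa(u):=\frac\kappa2\sum_{i<j}\io\chi(u_i)^2\chi(u_j)^2 .
\]
So it suffices to show that $\deg(\nabla J_\kappa,\cO,0)=(-1)^\ell$ for all large $\kappa$.

\emph{Step 3: reduction.} Put $P(w):=P_\kappa(u_0+w)$. On $\ol\Lambda$, the function $s\mapsto P_\kappa(s(u_0+w))$ is at least $C^{-1}P(w)$, and its $\cC^2$-norm is at most $CP(w)$. Hence there is $\eta>0$, independent of $\kappa$, with the following property. For $w$ in
\[
Y_\kappa:=\{w\in Y:\|w\|\le r,\ P(w)\le\eta\},
\]
the function $s\mapsto J_\kappa(s(u_0+w))$ has exactly one critical point $s(w)$ in $\ol\Lambda$, which is a nondegenerate interior maximum. The maximum value $\Psi_\kappa(w)$ is of class $\cC^2$, and
\begin{equation}\label{sandwich}
\Psi(u_0+w)+C^{-1}P(w)\le\Psi_\kappa(w)\le\Psi(u_0+w)+CP(w).
\end{equation}
The components of $\nabla\Psi_\kappa$ are compact perturbations of $s_i(w)^2w_i$. So the Palais-Smale condition holds on $Y_\kappa$.

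Write $m:=m(\Omega)$. We claim that
\begin{equation}\label{gamma}
\kappa_n\to\infty,\quad w_n\in Y_{\kappa_n},\quad\limsup\Psi_{\kappa_n}(w_n)\le m\quad\Longrightarrow\quad\|w_n\|+P(w_n)\to0 .
\end{equation}
Indeed, a weak limit $v$ of $u_0+w_n$ satisfies $v_iv_j=0$, so $m\le\Psi(v^+)\le\Psi(v)\le m$. Thus $v$ is a nonnegative minimizer and the convergence is strong. By Lemma \ref{extremal}, the normalization of $v$ lies in $\ol\cO\cap\cS$. So $v=u_0$, and \eqref{sandwich} gives $P(w_n)\to0$.

\emph{Step 4: a contractible sublevel set.} Let $\Sigma^a:=\{w\in Y_\kappa:\Psi_\kappa(w)\le m+a\}$. By \eqref{gamma} we can fix $a>0$ such that $\Sigma^a$ lies in the interior of $Y_\kappa$ for large $\kappa$.

Given $v=u_0+w$, put $v_i^*:=\min\{v_i^+,u_{0,i}\}$ and consider the polygonal path from $v$ through $v^*$ to $u_0$. It depends continuously on $v$, and shrinks to $u_0$ as $w\to0$. Along it, $P_\kappa\le P(w)$. By \eqref{sandwich} and \eqref{gamma} there is $b\in(0,a)$ such that, for large $\kappa$, the $w$-coordinates of these paths contract $\Sigma^b$ to a point within $\Sigma^a$.

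By Step 1 and \eqref{sandwich}, for large $\kappa$ all critical points of $J_\kappa$ in $\ol\cO$ have $w\in\Sigma^{b/2}$. So the gradient flow deforms $\Sigma^a$ into $\Sigma^b$. Therefore $\Sigma^a$ is contractible.

\emph{Step 5: the degree.} By the Sard-Smale theorem there are arbitrarily small $y\in Y$ such that $\Psi_\kappa-\langle y,\cdot\rangle$ has only nondegenerate critical points in $\Sigma^a$. They are finitely many, and the negative gradient points inwards along $\partial\Sigma^a$. By the Morse relations \cite[Section I.4]{ch}, their indices $q_k$ satisfy $\sum_k(-1)^{q_k}=1$. For small $y$ they correspond bijectively to the critical points of $J_\kappa(u)-\langle y,w(u)\rangle$ in $\ol\cO$. These are nondegenerate, with indices $q_k+\ell$. The gradient of $\langle y,w(u)\rangle$ is small and has finite dimensional range. Hence $\deg(\nabla J_\kappa,\cO,0)=(-1)^\ell$.
\end{proof}

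\section{Unbounded solutions}\label{sec:neg}

\begin{proof}[Proof of Theorem \ref{negative}]
Suppose a subsequence is bounded in $\cH$. Then it is bounded in $L^\infty$, and we may assume that it converges to some $u$ in $L^{p+1}$ and a.e. The inequality $\|u_{n,i}\|^2\le\mu_i\io u_{n,i}^{p+1}$ and the Sobolev inequality show that $u_i\ne0$ for all $i$. Testing the equations with a cut-off function, we get
\begin{equation}\label{mass}
\kappa_{ij}\int_Ku_{n,i}^{\alpha_{ij}}u_{n,j}^{\beta_{ij}}\le C_K
\end{equation}
for compact $K\subset\Omega$. In particular, $u_iu_j=0$ a.e.\ for $i\ne j$.

$(i):$ Choose $K$ on which $u_i$ and $u_j$ are nontrivial. Write $\kappa:=\kappa_{ij}$ and $\alpha:=\min_{k\ne j}\alpha_{jk}$, and put
\[
z_n:=\min\{\kappa^{1/(\alpha-1)}u_{n,j},\,1\}.
\]
Where $z_n<1$ we have $\Delta u_{n,j}\le C\kappa u_{n,j}^\alpha\le Cu_{n,j}$. So $\Delta z_n\le Cz_n$ in $\Omega$. By \eqref{mass}, $\min_Ku_{n,j}\le C\kappa^{-1/\beta_{ij}}$. Since $\alpha-1>\beta_{ij}$, we get $\min_Kz_n\to0$, and the weak Harnack inequality gives $\int_Kz_n\to0$. But $z_n\to1$ a.e.\ in $\{u_j>0\}$, a contradiction.

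$(ii):$ For $j\ne i$ let
\[
e_j:=(\alpha_{ij},\ \beta_{ij},\ \beta_{ji}+\gamma_{ij}-\gamma_{ji},\ \alpha_{ji})\in\cE .
\]
Given $\theta>0$, the functions $u_{n,i}$ and $v_j:=u_{n,j}$ satisfy \eqref{H} with $\kappa_j=\kappa_{ij}$ and $\kappa_j'=\kappa_{ij}/\theta$, provided $\delta$ is small and $n$ is large. Thus the numbers $\sigma_j$ in \eqref{data} may be taken as small as we please.

By Lemma \ref{uniform}, $u_{n,i}\to u_i$ locally uniformly. The set $\{u_i>0\}$ is neither empty nor all of $\Omega$. So it contains a ball, compactly contained in $\Omega$, with a boundary point $x_0$ where $u_i(x_0)=0$. Let $\vp$ be the signed distance to the boundary of this ball, positive inside. Hopf's lemma gives $u_i\ge A\vp^+$ with $A>0$. The functions $\ol v_j$ vanish on the closed ball, by the density property noted before Lemma \ref{decay}. By Lemma \ref{onephase}, one of them is at most $B\vp^-$ near $x_0$ and the others are $o(\vp^-)$. The numbers $A$ and $B$ do not depend on $\theta$. For small $\theta$, Lemma \ref{corner} gives $u_i(x_0)>0$, a contradiction.
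\end{proof}

For two species with a fixed ratio of the rates, Theorem \ref{negative} covers all unbalanced exponents except $\gamma_{12}=\gamma_{21}=0$. We have not been able to answer the following questions.

\begin{problem}\label{open}
Does Theorem \ref{main} hold in every domain? For $\ell\ge3$, does it hold if the $\sigma_{ij}$ converge to positive limits which are far from the form $t_i/t_j$? What happens for the unbalanced exponents not covered by Theorem \ref{negative}, in particular if all $\gamma_{ij}=0$?
\end{problem}

\appendix
\section{Appendix}

Here we prove Lemma \ref{capacity}. For optimal partitions for eigenvalues, Alper \cite{al} obtained the stronger result that $Z$ has locally finite $(N-2)$-dimensional measure. As in \cite{al,dmsv}, we use the monotonicity of the frequency to show that $Z$ is close to planes. A positive definite kernel then takes the place of the Reifenberg-type theorem used there. We may assume that $k:=N-2\ge1$.

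\emph{Step 1: the frequency.} For $x\in Z$ let
\[
H(r):=r^{1-N}\int_{\partial B_r(x)}|u|^2,\qquad E(r):=r^{2-N}\int_{\partial B_r(x)}u\cdot\partial_\nu u,\qquad\mathsf N(x,r):=\frac{E(r)}{H(r)} .
\]
The following facts are proved in \cite[Sections 2--4]{tt}. For small $r$, locally uniformly in $x$, the function $\mathsf N$ is bounded and nonnegative, and
\[
H'=\frac2r\,\mathsf NH,\qquad E'=2r^{2-N}\int_{\partial B_r(x)}|\partial_\nu u|^2+O(H).
\]
In particular, $H$ is nondecreasing and $H(2r)\le CH(r)$. The set $Z$ consists of the zeros of $u$ with $\mathsf N(x,0^+)>1$. As $r\to0$, the functions $u(x+r\,\cdot)/\sqrt{H(r)}$ are precompact in $H^1_{loc}$. Their limits are nonzero and homogeneous of degree $\mathsf N(x,0^+)$, with components harmonic where positive.

Computing the derivative of $\mathsf N$, we find
\[
\mathsf N'=\frac2r\,\omega(r)+O(1),\qquad\omega(r):=\frac{\int_{\partial B_r(x)}|(z-x)\cdot\nabla u-\mathsf N(x,r)u|^2}{\int_{\partial B_r(x)}|u|^2},
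\]
where $z$ is the variable of integration. So $\omega(r)/r$ and $|\mathsf N'|$ are integrable near $0$. Let $W(x,r)$ be defined like $\omega(r)$, with both integrals taken over $B_r(x)$. Then
\[
W(x,r)\le\frac Cr\int_0^r\big(\omega(s)+|\mathsf N(x,r)-\mathsf N(x,s)|\big)\,ds\le\frac Cr\int_0^r\big(\omega(s)+s|\mathsf N'(x,s)|\big)\,ds .
\]
By Fubini's theorem, for each $x\in Z$,
\begin{equation}\label{dini}
\int_0^\rho W(x,r)\,\frac{dr}r\to0\qquad\text{as }\rho\to0 .
\end{equation}

\emph{Step 2: approximating planes.} Consider the quadratic form
\[
q_{x,r}(\xi,\lambda):=\int_{B_r(x)}|r\xi\cdot\nabla u-\lambda u|^2\Big/\int_{B_r(x)}|u|^2,\qquad(\xi,\lambda)\in\R^{N+1}.
\]
If a blow-up limit $v$ satisfies $\xi\cdot\nabla v=\lambda v$, then both sides vanish, by homogeneity. Such $\xi$ form a space of dimension at most $k$, since otherwise $v$ would depend on one variable and have degree $1$. So the three largest eigenvalues of $q_{x,r}$ stay away from $0$ as $r\to0$.

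Project the span of the other $k$ eigenvectors to $\rn$, and enlarge the image to a $k$-dimensional subspace. Let $\Pi_x=\Pi_{x,r}$ be the orthogonal projection onto it, chosen measurably in $x$. Then
\[
|\xi-\Pi_x\xi|^2\le C(x)\,q_{x,r}(\xi,\lambda)\qquad\text{for }r<1/C(x).
\]
For $y\in Z\cap B_r(x)$ take $\xi=(y-x)/r$ and $\lambda=\mathsf N(x,r)-\mathsf N(y,2r)$. Writing $y-x=(z-x)-(z-y)$ and using the doubling property, we get
\begin{equation}\label{plane}
|\xi-\Pi_x\xi|^2\le C(x)\big(W(x,r)+W(y,2r)\big).
\end{equation}

\emph{Step 3: a monotonicity inequality.} Let $0\ne\chi\in\cC_c^\infty(B_{1/2})$ be radial and nonincreasing. Then $\chi*\chi$ is radial and nonincreasing too. So $\nabla(\chi*\chi)(\xi)=-\Gamma(\xi)\xi$ and $\nabla\Gamma(\xi)=\Gamma_1(\xi)\xi$, where $\Gamma,\Gamma_1\in\cC_c^\infty(B_1)$, $\Gamma\ge0$ and $\Gamma(0)>0$. For a finite measure $\pi$ on $Z$ put
\[
I(r):=r^{-k}\iint\Gamma(\xi)\,d\pi(x)\,d\pi(y),\qquad\xi:=\frac{y-x}r .
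\]
We have
\begin{align*}
0&\le r^{-N}\int_{\rn}\Big|\int\Pi_x\nabla\chi\Big(\frac{z-x}r\Big)\,d\pi(x)\Big|^2dz\\
&=\iint\big(\Gamma(\xi)\operatorname{tr}(\Pi_x\Pi_y)+\Gamma_1(\xi)\,\Pi_x\xi\cdot\Pi_y\xi\big)\,d\pi\,d\pi .
\end{align*}
Here $\operatorname{tr}(\Pi_x\Pi_y)\le k$, and $\Pi_x\xi\cdot\Pi_y\xi$ differs from $|\xi|^2$ by at most $2|\xi-\Pi_x\xi|^2+2|\xi-\Pi_y\xi|^2$. Therefore
\begin{equation}\label{mono}
rI'(r)=-r^{-k}\iint\big(k\Gamma+\Gamma_1|\xi|^2\big)\,d\pi\,d\pi\le Cr^{-k}\iint_{|\xi|<1}|\xi-\Pi_x\xi|^2\,d\pi\,d\pi .
\end{equation}

\emph{Step 4: conclusion.} Suppose $Z$ has positive capacity. Then a compact subset of $Z$ carries a measure $\pi_0\ne0$ whose potential $\int|x-y|^{-k}d\pi_0(y)$ is bounded. So $r^{-k}\pi_0(B_r(x))$ is bounded, and tends to $0$ with $r$ for every $x$. By Egorov's theorem, after restricting $\pi_0$ we may assume that $C(x)$ is bounded and \eqref{dini} is uniform on its support.

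For small $\rho$, let $\Theta$ be the supremum of $r^{-k}\pi_0(B_r(x))$ over $x\in\rn$ and $r\le\rho$. Let $\pi$ be the restriction of $\pi_0$ to a ball of radius $s\le\rho$ whose mass satisfies $|\pi|\ge\Theta s^k/2$. Then $\pi(B_r(x))\le\Theta r^k$ for all $x$ and $r$, and $I(0^+)=0$ by dominated convergence. Fix $M$ such that $\Gamma>0$ on $\ol B_{2/M}$. From \eqref{plane} and \eqref{mono} we obtain
\[
C^{-1}\Theta|\pi|\le I(Ms)\le C\Theta\int\!\!\int_0^{2M\rho}W(x,r)\,\frac{dr}r\,d\pi(x),
\]
with $C$ independent of $\rho$. For small $\rho$ this contradicts \eqref{dini}. \qed

\end{document}
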